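\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\red}{\rightsquigarrow}

\begin{document}
\title{Lattice paths in strips and generic forms of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a generic form of odd degree $d\ge 3$ in the exterior algebra $E$ on
$n$ generators. Multiplication by $f$ is a differential, and its Euler
characteristics count lattice paths in the strip $-d<y<d$. We prove that the
dimension of the cohomology in degree $i$ equals the number of such paths of
length $n$ ending on height $2i-n$, unless this height is within $\log_2n-2$ of
$\pm d$. In particular, the cohomology vanishes for $|2i-n|>d-2+\log_2 n$.

This determines all but at most $\log_2 n$ coefficients of the Hilbert series of
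$E/(f)$, and they have the values predicted by Lundqvist and Nicklasson. It also
proves $R$-charge concentration in the $\mathcal N=2$ supersymmetric SYK model
up to an additive logarithm.
\end{abstract}
\maketitle

\section{Introduction}

All paths in this paper start at the origin and use the steps $(1,1)$ and
$(1,-1)$. Fix an odd integer $d=2r+1\ge3$, and call the lines $y=\pm d$ the
\emph{walls}. Let $a_n(m)$ denote the number of paths of length $n$ which end on
height $m$ and never touch a wall. For example, when $d=3$ we have $a_4(0)=6$
and $a_4(\pm2)=3$.

For $m=2i-n$ with $|m|<d$, the reflection principle gives
\begin{equation}\label{refl}
a_n(m)=\sum_{j\in\mathbb Z}(-1)^j\binom{n}{i+jd}.
\end{equation}
When $i=\lfloor n/2\rfloor$, this is Cigler's formula \cite{Cigler} for the size
of the set $A_{n,2d-2}$ of paths between the walls which end on height $0$ or
$-1$. The same sum counts the set $B_{n,2d-2}$ of all paths of length $n$ in the
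strip $0\le y\le 2d-2$. Gu and Prodinger \cite{GP} explained this coincidence by
a bijection. We ask instead what lies behind the alternating sum itself.

There is a natural candidate. Let $E=\bigoplus_iE^i$ be the exterior algebra on
$x_1,\dots,x_n$, and let $f\in E^d$. Since $d$ is odd, $f^2=0$, and the sum in
\eqref{refl} is the Euler characteristic of the complex
\begin{equation}\label{cx}
\cdots\xrightarrow{\ f\ }E^{i-d}\xrightarrow{\ f\ }E^{i}
\xrightarrow{\ f\ }E^{i+d}\xrightarrow{\ f\ }\cdots .
\end{equation}
Its cohomology at $E^i$ is $H^i(f)=(\operatorname{Ann}(f)/(f))^i$. For $n=4$ and
$f=x_1x_2x_3$, the nonzero cohomology groups have dimensions $3,6,3$, which are
the path counts above. In general one expects that a generic $f$ satisfies
\begin{equation}\label{conj}
H^i(f)=0\qquad\text{for }|2i-n|>d.
\end{equation}
This would give $\dim H^i(f)=a_n(2i-n)$ whenever $|2i-n|\ne d$. In other words,
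a single multiplication map would carry out all the cancellation in
\eqref{refl}.

The problem goes back to Moreno-Soc\'ias and Snellman \cite{MS}. They found the
Hilbert series of $E/(f)$ for a generic form of even degree, and made
conjectures for odd degree. Lundqvist and Nicklasson \cite{LN} disproved the
conjecture for $d\ge5$. They gave a lexicographic lower bound for the series,
and asked whether it is attained for $(n,d)\neq(9,3)$. Apart from one
coefficient, which belongs to the wall, their question is equivalent to
\eqref{conj}. They settled the cases $n\le d+3$, and by computer the cases
$d=3,5,7$ with $n\le 17,13,11$, respectively. For a different occurrence of
paths in strips in the exterior algebra, see \cite{CLN}.

The same problem arises in physics. Multiplication by $f$ is the supercharge of
the $\mathcal N=2$ SYK model of Fu, Gaiotto, Maldacena and Sachdev \cite{FGMS},
and $H^i(f)$ is the space of zero-energy states with $i$ fermions. Chang, Chen,
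Sia and Yang \cite{CCSY} call \eqref{conj} \emph{$R$-charge concentration} and
support it by numerical computation; see also \cite{CV}. We know of no earlier
published theorem which, for fixed $d$, confines the cohomology to $o(n)$
degrees.

We work over an infinite field $\K$ whose characteristic is zero or an odd prime
greater than $r$. A statement holds for a \emph{generic} form if it holds on a
nonempty Zariski open subset of $E^d$. Our main result is the following.

\begin{thm}\label{main}
Let $d\ge3$ be odd, let $n\ge1$, and let $f\in E^d$ be generic. Then
\[
\dim H^i(f)=a_n(2i-n)\qquad\text{whenever}\qquad
\bigl|\,|2i-n|-d\,\bigr|>\log_2n-2 .
\]
In particular, $H^i(f)=0$ for $|2i-n|>d-2+\log_2n$.
\end{thm}

For instance, when $n<2^{d+1}$, the group $H^{\lfloor n/2\rfloor}(f)$ has
dimension $|A_{n,2d-2}|=|B_{n,2d-2}|$. Over $\mathbb C$, the theorem holds
almost surely for the Gaussian couplings of the SYK model. We do not prove
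\eqref{conj} in full: at most $\log_2n$ degrees around each wall remain
undecided.

In Section 2 we prove Theorem \ref{main}. Section 3 applies it to the Hilbert
series of $E/(f)$. In Section 4 we take $d=3$ and describe the forms produced by
the proof in terms of binary trees.

\section{Main results}

The idea is to consume the variables a few at a time. Most of them are absorbed
into Jordan strings of a quadratic form. When a string is about to reach the
walls, we cut off its ends with a form of degree $d$. Each cut leaves a
by-product, and the main point is that two equal by-products can always be
merged. Hence they accumulate like the digits of a binary counter.

We first fix the language. A \emph{module} is a finite-dimensional graded vector
space $M=\bigoplus_{m\in\mathbb Z}M_m$ together with finitely many operators,
called \emph{generators}. We call $m$ the \emph{height}, and require all heights
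occurring in $M$ to be congruent modulo $2$. Each generator has a degree $e\ge1$
and raises heights by $2e$. Generators of degrees $e$ and $e'$ satisfy
$\phi\psi=(-1)^{ee'}\psi\phi$. A \emph{form} on $M$ is a homogeneous polynomial
in the generators.

We give $M_m$ the parity of $\lfloor m/2\rfloor$ and take tensor products with
the usual sign rule. Interchanging the two parities of a module does not affect
these products up to isomorphism. In $M\otimes N$ heights add, and the
generators are those of $M$ together with those of $N$.

Two examples are basic. The module $T_1$ has the basis $1,x$, on heights $-1,1$,
and the single linear generator $x$. Thus $E=T_1^{\otimes n}$, and $E^i$ is the
part of height $2i-n$. For $a\ge0$, the \emph{string}
\[
L_a=\K[\sigma]/(\sigma^{a+1})
\]
has the single quadratic generator $\sigma$, and $\sigma^j$ lies on height
$4j-2a$. We put $L_{-1}=0$.

A form $f$ of degree $d$ on $M$ has square zero. Its cohomology
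$H(M,f)=\ker f/\operatorname{im}f$ is again a module, with the induced
generators. We call $M$ \emph{exact at $m$} if $H(M,f)_m=0$ for some form $f$ of
degree $d$. By semicontinuity of ranks, the same then holds for a generic $f$.
We write
\[
M\red\{M^{(1)},\dots,M^{(s)}\}
\]
if the following is true for every module $N$ and every $m$: when all
$M^{(k)}\otimes N$ are exact at $m$, so is $M\otimes N$. Such \emph{reductions}
can be composed, and they can be tensored with any module.

The next three lemmas use standard tools. The first is semicontinuity. The
second is the Clebsch--Gordan rule, familiar from the proofs of the Lefschetz
property \cite{Stanley,Watanabe}. The third passes to the graded object of the
filtration attached to a nilpotent operator; compare \cite[\S1.6]{Deligne}.

\begin{lem}\label{basic}
Let $M$ be a module.
\begin{enumerate}
\item[(a)] If $M'$ is the same graded space, and its generators are forms on
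$M$, then $M\red\{M'\}$.
\item[(b)] If $M$ is the direct sum of submodules $M^{(1)},\dots,M^{(s)}$, then
$M\red\{M^{(1)},\dots,M^{(s)}\}$.
\item[(c)] If $f_0$ and $f_1$ are forms of degree $d$ on $M$, then for all but
finitely many $t\in\K$ and all $m$,
\begin{equation}\label{pert}
\dim H(M,f_0+tf_1)_m\le\dim H\bigl(H(M,f_0),f_1\bigr)_m .
\end{equation}
Moreover, $M\red\{H(M,f_0)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), every form on $M'\otimes N$ is a form on $M\otimes N$. For (b), a
generic form works for all the summands $M^{(k)}\otimes N$ at once.

For (c), choose $u_k\in M_m$ such that the $f_0u_k$ form a basis of $f_0M_m$.
Choose $v_l\in M_m\cap\ker f_0$ such that the classes of the $f_1v_l$ form a
basis of $f_1H(M,f_0)_m$. The vectors $(f_0+tf_1)u_k$ and $f_1v_l$ are linearly
independent for $t=0$, and hence for all but finitely many $t$. For $t\ne0$ they
lie in $(f_0+tf_1)M_m$. So the rank of $f_0+tf_1$ on $M_m$ is at least the rank
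of $f_0$ on $M_m$ plus the rank of $f_1$ on $H(M,f_0)_m$. Using this on the
heights $m$ and $m-2d$ gives \eqref{pert}. The last assertion follows by
applying \eqref{pert} to $M\otimes N$, since
$H(M\otimes N,f_0)=H(M,f_0)\otimes N$.
\end{proof}

\begin{lem}\label{CG}
Let $0\le a\le r-1$. Let $\sigma$ and $\tau$ be the generators of $L_a$ and
$L_1$, and put $\rho=\sigma+\tau$. As a graded $\K[\rho]$-module,
$L_a\otimes L_1\cong L_{a+1}\oplus L_{a-1}$. The two summands are generated by
$1$ and $\sigma-a\tau$.
\end{lem}

\begin{proof}
For $j\ge1$ we have
\[
\rho^j=\sigma^j+j\sigma^{j-1}\tau,\qquad
\rho^{j-1}(\sigma-a\tau)=\sigma^j+(j-a-1)\sigma^{j-1}\tau .
\]
Since $a+1\ne0$ in $\K$, these two vectors are independent for $1\le j\le a$.
For $j=a+1$ the first is nonzero and the second is zero.
\end{proof}

\begin{lem}\label{split}
Let the generators of $M$ be one quadratic generator $\rho$ and some linear
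generators. Fix a decomposition
\[
M=\bigoplus_a L_a\otimes Y_a
\]
as a graded $\K[\rho]$-module, where the $Y_a$ are graded vector spaces. For a
linear generator $\ell$ and $y\in Y_a$, define $\bar\ell y\in Y_a$ by letting
$1\otimes\bar\ell y$ be the component of $\ell(1\otimes y)$ in $1\otimes Y_a$.
Then the operators $\bar\ell$ make each $Y_a$ a module, and
$M\red\{L_a\otimes Y_a: a\ge0\}$.
\end{lem}

\begin{proof}
Choose homogeneous bases of the $Y_a$. Then $M$ is a direct sum of strings
$L_a\otimes y$, and we call the height of $y$ the \emph{centre} of the string.

Consider a nonzero component of $\ell$ from a string $L_a\otimes y$ of centre
$c$ to a string $L_b\otimes y'$ of centre $c'$. It commutes with $\rho$, so it
sends $1\otimes y$ to a nonzero multiple of $\rho^j\otimes y'$ for some
$0\le j\le b$. As $\rho^{a+1}$ kills $1\otimes y$, we have $j+a\ge b$. Comparing
heights gives $c-2a+2=c'-2b+4j$, that is,
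\[
\frac{c+2-c'}{2}=j+(j+a-b).
\]
This is a nonnegative integer, and it is zero exactly when $j=0$ and $a=b$.

Multiply each such component by $t^{(c+2-c')/2}$, and call the resulting
operator $\ell_t$. It is a polynomial in $t$, and $\ell_0$ acts on
$L_a\otimes Y_a$ as $1\otimes\bar\ell$. For $t\neq0$ we have
$\ell_t=tD^{-1}\ell D$, where $D$ multiplies the strings of centre $c$ by
$t^{\lfloor c/2\rfloor}$. The operator $D$ commutes with $\rho$.

Therefore $\rho$ and the $\ell_t$ define a module $M(t)$ for every $t$. For
$t\ne0$ it is isomorphic to $M$ after rescaling the generators, and
$M(0)=\bigoplus_aL_a\otimes Y_a$. If a form has no cohomology on height $m$ of
$M(0)\otimes N$, then by semicontinuity the same polynomial in the generators
has none on height $m$ of $M(t)\otimes N$ for some $t\ne0$. Thus
$M\red\{M(0)\}$, and Lemma \ref{basic}(b) finishes the proof.
\end{proof}

We now describe the by-products. A module is \emph{thin} if it lives on the
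heights $-1$ and $1$, and all its generators are linear. If $Y$ is thin, then
$X=Y\otimes Y$ lives on the heights $-2,0,2$. A \emph{matching form} for $Y$ is
a quadratic form $\tau=\sum_k\ell_k\ell'_k$ on $X$ which maps $X_{-2}$
bijectively onto $X_2$. Here the $\ell_k$ and $\ell_k'$ are linear forms on the
first and the second factor, respectively.

The module $X\otimes T_1$ lives on the heights $\pm1,\pm3$. Take its submodule
of heights $\ge-1$ and factor out the part of height $3$. The result is a thin
module $Y^+$, with
\[
Y^+_{-1}=X_0\oplus xX_{-2},\qquad Y^+_{1}=X_2\oplus xX_0 .
\]
Its generators are $x$ and those of the two copies of $Y$. Starting from $T_1$,
we define $T_{j+1}=T_j^+$.

\begin{thm}\label{twin}
If a thin module $Y$ has a matching form, then so does $Y^+$. Consequently,
every $T_j$ has a matching form.
\end{thm}

\begin{proof}
Take four copies of $Y$, numbered $1,2,3,4$. Let $X$ be the tensor product of
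the first two, and let $X'$ be that of the last two. We build one copy of $Y^+$
from $X$ and a variable $x$, and another from $X'$ and a variable $x'$. Write
$X_{m,m'}=X_m\otimes X'_{m'}$.

Let $\tau_{13}$ be a matching form on the copies $1$ and $3$, let $\tau_{24}$ be
one on the copies $2$ and $4$, and put $g=\tau_{13}+\tau_{24}$. Then $g$ maps
$X_{m,m'}$ to $X_{m+2,m'+2}$. We claim that the three maps
\begin{equation}\label{three}
g^2\colon X_{-2,-2}\to X_{2,2},\qquad
g\colon X_{-2,0}\to X_{0,2},\qquad
g\colon X_{0,-2}\to X_{2,0}
\end{equation}
are bijective. For the first, note that $g^2=2\tau_{13}\tau_{24}$. For the
second, record the heights in the four copies by their signs. Then $X_{-2,0}$
has two summands. On each of them one term of $g$ vanishes, and the other gives
a bijection:
\[
({-}{-}{+}{-})\xrightarrow{\ \tau_{24}\ }({-}{+}{+}{+}),\qquad
({-}{-}{-}{+})\xrightarrow{\ \tau_{13}\ }({+}{-}{+}{+}).
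\]
The two targets are the summands of $X_{0,2}$. The third map is treated
symmetrically.

Now put $G=xx'+g$. We have
\begin{align*}
(Y^+\otimes Y^+)_{-2}&=X_{0,0}\oplus xx'X_{-2,-2}\oplus xX_{-2,0}\oplus x'X_{0,-2},\\
(Y^+\otimes Y^+)_{2}&=X_{2,2}\oplus xx'X_{0,0}\oplus xX_{0,2}\oplus x'X_{2,0}.
\end{align*}
By \eqref{three}, these spaces have the same dimension. With respect to the two
decompositions,
\[
G(p+xx'u+xv+x'w)=gp+xx'(p+gu)+x\,gv+x'gw .
\]
If this vanishes, then $v=w=0$, $p=-gu$, and $g^2u=0$. Hence $u=0$ and $p=0$. So
$G$ is a matching form for $Y^+$. Finally, $xx'$ is a matching form for $T_1$.
\end{proof}

The following two theorems remove a pair of equal factors. The first applies
away from the walls, and the second at the walls.

\begin{thm}\label{free}
For $0\le a\le r-2$ and $j\ge1$,
\[
L_a\otimes T_j\otimes T_j\red\{L_{a+1},\,L_a,\,L_{a-1}\}.
\]
\end{thm}

\begin{proof}
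Let $\tau$ be a matching form for $T_j$. As a graded $\K[\tau]$-module,
$T_j\otimes T_j$ is a direct sum of copies of $L_1$ and $L_0$. Keep
$\sigma+\tau$ as the only generator, and apply Lemmas \ref{CG} and
\ref{basic}(a),(b).
\end{proof}

\begin{thm}\label{wall}
For $j\ge1$,
\[
L_{r-1}\otimes T_j\otimes T_j\otimes T_1\red
\{L_{r-1}\otimes T_{j+1},\ L_{r-2}\otimes T_1\}.
\]
\end{thm}

\begin{proof}
Let $C$ denote the module on the left. Put $X=T_j\otimes T_j$, $U=X_{-2}$ and
$P=X_0$. Let $\tau$ be a matching form, so that $X_2=\tau U$. We identify $X$
with the subspace $1\otimes X\otimes1$ of $C$.

The heights of $C$ range from $-d$ to $d$. The form $f_0=\sigma^{r-1}\tau x$ has
degree $d$. It maps $C_{-d}=U$ bijectively onto $C_d$, and it vanishes on all
other heights. Thus $M=H(C,f_0)$ is obtained from $C$ by deleting the two
extreme heights. Put
\[
\rho=\sigma+\tau,\qquad \kappa=\sigma-(r-1)\tau .
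\]
On $M$ we keep only $\rho$ and the linear generators. By Lemma
\ref{basic}(a),(c), we have $C\red\{M\}$.

We next list the $\rho$-strings. Let $u$ and $p$ run through bases of $U$ and
$P$. By Lemma \ref{CG}, $L_{r-1}\otimes X$ is the direct sum of the strings
generated by the vectors $u$, $p$ and $\kappa u$. They have $r+1$, $r$ and $r-1$
elements, respectively. The strings of $C$ are these and their multiples by $x$.
Passing to $M$ deletes the first element of the string generated by $u$, and the
last element of the string generated by $xu$. So the strings of $M$ are as
follows.
\[
\begin{array}{c|cccc|cc}
\text{first element}&p&xu&\rho u&xp&\kappa u&x\kappa u\\ \hline
\text{number of elements}&r&r&r&r&r-1&r-1\\
\text{centre}&-1&-1&1&1&-1&1
\end{array}
\]
When $r=1$, the last two columns are absent. Lemma \ref{split} now gives
\[
M\red\{L_{r-1}\otimes Y_{r-1},\ L_{r-2}\otimes Y_{r-2}\},
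\]
where $Y_{r-1}$ and $Y_{r-2}$ are thin. It remains to identify them.

The module $Y_{r-1}$ has $P\oplus xU$ on height $-1$, and $\rho U\oplus xP$ on
height $1$. Let $\ell$ be a generator of $X$. In $M$ we have
\[
x\cdot p=xp,\qquad x\cdot xu=0,\qquad \ell\cdot xu=-x(\ell u)\in xP .
\]
Moreover, $\ell p=\tau u'$ for a unique $u'\in U$. Since
$\tau=(\rho-\kappa)/r$, it follows that $\bar\ell p=\rho u'/r$. After
identifying $\rho u'/r$ with $\tau u'\in X_2$, these are exactly the formulas
for the generators of $T_j^+$. Hence $Y_{r-1}\cong T_{j+1}$.

The module $Y_{r-2}$ has $\kappa U$ on height $-1$ and $x\kappa U$ on height
$1$, and $\bar x$ maps the first space bijectively onto the second. If we keep
only the generators $\rho$ and $\bar x$, then $L_{r-2}\otimes Y_{r-2}$ becomes a
direct sum of copies of $L_{r-2}\otimes T_1$. Lemma \ref{basic}(a),(b) completes
the proof.
\end{proof}

Here is an example of how these reductions are used. Take $d=5$ and $n=8$, so
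that $r=2$. Omitting tensor signs and factors $L_0$, we obtain
\begin{align*}
T_1^8&\red\{L_1T_1^6,\ T_1^6\}, &
L_1T_2T_1^3&\red\{L_1T_2^2,\ T_2T_1\},\\
L_1T_1^6&\red\{L_1T_2T_1^3,\ T_1^4\}, &
L_1T_1^4&\red\{L_1T_2T_1,\ T_1^2\},\\
T_1^6&\red\{L_1T_1^4,\ T_1^4\}, &
T_1^4&\red\{L_1T_1^2,\ T_1^2\}.
\end{align*}
All the modules produced in the second column live on heights $|m|\le4$. So the
cohomology of a generic quintic in eight variables lies strictly between the
walls. The general case is similar.

\begin{thm}\label{vanish}
The module $E=T_1^{\otimes n}$ is exact at every $m$ with $|m|>d-2+\log_2n$.
\end{thm}

\begin{proof}
A \emph{state} is a module
\[
L_a\otimes T_{j_1}\otimes\dots\otimes T_{j_s}
\]
with the following three properties.
\begin{itemize}
\item We have $0\le a\le r-1$.
\item The \emph{weight} $\sum_k(2^{j_k}-1)$ is at most $n$.
\item The indices $j_k\ge2$ are distinct, except that one value may occur twice.
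\end{itemize}
Clearly $E=L_0\otimes T_1^{\otimes n}$ is a state.

Suppose that some index of a state is repeated, and let $j$ be the largest such
index. If $a\le r-2$, apply Theorem \ref{free} to two factors $T_j$. If $a=r-1$
and there is a factor $T_1$ besides these two factors, apply Theorem \ref{wall}.
Zero modules are discarded. A state to which neither rule applies is called
\emph{final}.

Every module produced by these rules is a state. Indeed, $a$ stays in the
required range. The weight does not increase, because
$2(2^j-1)+1=2^{j+1}-1$. After the two factors $T_j$ are removed, the remaining
indices $\ge2$ are distinct, and at most one new index is added. Each rule
decreases $s$ by $2$. Hence $E$ reduces to a finite set of final states.

In a final state there are three possibilities. No index is repeated; or an
index $j\ge2$ occurs twice and there is no factor $T_1$; or $T_1$ occurs exactly
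twice and the other indices are distinct. In each case there are at least $s-1$
different indices. If $s\ge1$, the bound on the weight therefore gives
\[
n\ \ge\ 1+\sum_{j=1}^{s-1}(2^j-1)\ =\ 2^s-s\ \ge\ 2^{s-1}.
\]
Thus $s\le1+\log_2n$, and every height $m$ of a final state satisfies
\[
|m|\le 2a+s\le (d-3)+1+\log_2n .
\]
On all other heights the final states are zero, and hence exact. So $E$ is exact
there as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only finitely many heights occur in $E$. By Theorem \ref{vanish}, a generic $f$
therefore has no cohomology on any height of absolute value greater than
$d-2+\log_2n$.

Let $m=2i-n$ satisfy the hypothesis of the theorem. If $|m|\ge d$, then
$H^i(f)=0$ and $a_n(m)=0$. If $|m|<d$, then for every $j\ne0$,
\[
|m+2jd|\ge 2d-|m|>d-2+\log_2n .
\]
So $H^i(f)$ is the only possible cohomology group of the complex \eqref{cx}. Its
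dimension is the Euler characteristic, which equals $a_n(m)$ by \eqref{refl}.
\end{proof}

\section{Generating functions}

We turn to the Hilbert series $\sum_i\dim(E/(f))^i\,z^i$. Its coefficients also
count paths. Let $c_n(m)$ be the number of paths of length $n$ ending on height
$m$ which either touch no wall or touch the lower wall first.

\begin{thm}\label{hilb}
Let $f\in E^d$ be generic, and let $m=2i-n$ satisfy $|m-d|>\log_2n-2$. Then
\[
\dim(E/(f))^i=c_n(m)=
\begin{cases}
\displaystyle\sum_{j\ge0}(-1)^j\binom n{i-jd},& m\le d,\\[3ex]
\displaystyle\sum_{j\ge1}(-1)^{j-1}\binom n{i+jd},& m>d.
\end{cases}
\]
\end{thm}

\begin{proof}
If $m\le d$, then $m-2d<-(d-2+\log_2n)$. By Theorem \ref{main}, the sequence
\[
\cdots\to E^{i-2d}\to E^{i-d}\to E^i\to(E/(f))^i\to0
\]
is exact. If $m>d$, then $m>d-2+\log_2n$, and the sequence
\[
0\to(E/(f))^i\to E^{i+d}\to E^{i+2d}\to\cdots
\]
is exact. This gives the two sums.

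Among the paths of length $n$ ending on height $m$, let $u(m)$ and $l(m)$ count
those whose first visit to a wall is to the upper and the lower wall,
respectively. Then
\[
\binom ni=u(m)+l(m)+a_n(m).
\]
Reflecting a path up to its first visit to a wall, and translating the rest,
shows that $l(m)=u(m+2d)$. For $m\le d$ we have $a_n(m-2d)=0$, and so
\[
c_n(m)=\binom ni-l(m-2d)=\binom ni-c_n(m-2d).
\]
For $m>d$ we have $a_n(m)=0$, and so
\[
c_n(m)=u(m+2d)=\binom n{i+d}-c_n(m+2d).
\]
Iterating these recursions gives the same two sums.
\end{proof}

The sums in Theorem \ref{hilb} are the numbers $b_i$ in the lower bound of
Lundqvist and Nicklasson \cite{LN}. For every odd $d\ge3$ and every $n$, their
predicted series is therefore correct with the possible exception of at most
$\log_2n$ coefficients.

Moreno-Soc\'ias and Snellman \cite{MS} observed experimentally that the order of
the series $\sum_i\dim H^i(f)\,z^i$ seems to grow linearly in $n$. The series is
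nonzero, since \eqref{refl} is positive for $i=\lfloor n/2\rfloor$. Theorem
\ref{main} shows that, for fixed $d$, its order is $n/2+O(\log n)$.

\section{Paths of width $4$ and forms attached to binary trees}

For $d=3$ the paths live in the strip $-2\le y\le2$. No strings are needed in
this case, and the forms used in Section 2 are easy to write down.

Label the $n=2^j-1$ nodes of a complete binary tree by the words of length less
than $j$ in the letters $0$ and $1$. Attach a variable $x_v$ to each node $v$.
For an inner node $v$, put
\[
\tau_v=\sum_w x_{v0w}\,x_{v1w},
\]
where $w$ runs over the words for which $v0w$ is a node. Thus $\tau_v$ pairs
each node in the left subtree of $v$ with its translate in the right subtree.

\begin{thm}
For generic constants $t_v$, the cubic form $f=\sum_v t_vx_v\tau_v$, summed over
the inner nodes, satisfies $\dim H^i(f)=a_n(2i-n)$ for all $i$.
\end{thm}

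\begin{proof}
The generators of $T_k$ are indexed by the nodes of a complete binary tree with
$k$ levels. The formula $G=xx'+\tau_{13}+\tau_{24}$ in the proof of Theorem
\ref{twin} shows by induction that $\sum_wx_wx'_w$ is a matching form for $T_k$.

List the inner nodes so that children come before their parents. Starting from
$E$, take cohomology with respect to the forms $x_v\tau_v$ in this order. If the
two subtrees of $v$ have $k$ levels, then the step at $v$ replaces a factor
$T_k\otimes T_k\otimes T_1$ by $T_{k+1}$. We end with $T_j$.

Now apply \eqref{pert} repeatedly, from the last step to the first. This gives
constants $t_v$ for which $H(E,f)$ lives on the heights $\pm1$. By
semicontinuity the same holds for generic constants, and \eqref{refl} gives the
dimensions.
\end{proof}

For $j=3$ we recover the classical five-term normal form of a generic cubic form
in seven variables.

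The trees also show where the logarithm in Theorem \ref{main} comes from.
Theorem \ref{twin} joins two trees only when they have the same depth, so one
tree of each depth may be left over. We do not know how to remove these
remaining factors.

\begin{thebibliography}{99}

\bibitem{CCSY} C.-M. Chang, Y. Chen, B. S. Sia and Z. Yang,
Fortuity in SYK models, arXiv:2412.06902.

\bibitem{CV} J. Chryssanthacopoulos and D. Vegh,
Fortuity and fragility in supersymmetric SYK, arXiv:2608.12160.

\bibitem{Cigler} J. Cigler,
Some remarks and conjectures related to lattice paths in strips along the
$x$-axis, arXiv:1501.04750.

\bibitem{CLN} V. Crispin Qui\~nonez, S. Lundqvist and G. Nenashev,
On ideals generated by two generic quadratic forms in the exterior algebra,
arXiv:1803.08918.

\bibitem{Deligne} P. Deligne,
La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{FGMS} W. Fu, D. Gaiotto, J. Maldacena and S. Sachdev,
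Supersymmetric Sachdev--Ye--Kitaev models, Phys. Rev. D 95 (2017), 026009.

\bibitem{GP} N. S. S. Gu and H. Prodinger,
Combinatorics on lattice paths in strips, arXiv preprint, April 2020.

\bibitem{LN} S. Lundqvist and L. Nicklasson,
On generic principal ideals in the exterior algebra, arXiv:1803.03563.

\bibitem{MS} G. Moreno-Soc\'ias and J. Snellman,
Some conjectures about the Hilbert series of generic ideals in the exterior
algebra, Homology Homotopy Appl. 4(2) (2002), 409--426.

\bibitem{Stanley} R. P. Stanley,
Weyl groups, the hard Lefschetz theorem, and the Sperner property,
SIAM J. Algebraic Discrete Methods 1 (1980), 168--184.

\bibitem{Watanabe} J. Watanabe,
The Dilworth number of Artinian rings and finite posets with rank function,
Adv. Stud. Pure Math. 11 (1987), 303--312.

\end{thebibliography}
\end{document}
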